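\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
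\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[The coupled Ricci iteration on Fano manifolds]{A trichotomy for the coupled Ricci iteration on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Takahashi's coupled Ricci iteration on a Fano manifold converges smoothly whenever a coupled K\"ahler-Einstein (CKE) metric exists. The automorphism group is arbitrary and the iterates need not be pulled back by automorphisms. The convergence is exponential, and we find the optimal rate. We also treat decompositions without CKE metrics. In the semistable case the iteration minimizes the Ding functional, and the sup-norms of the Ricci potentials are square summable but not summable. In the unstable case the Ding functional drops by a definite amount at every step. The K\"ahler classes may be irrational throughout.
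\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Fano manifold of dimension $n$, and put $G:=\Aut_0(X)$. Fix $k\geq2$ and a decomposition $(\Omega_i)$ of $2\pi c_1(X)$, that is, K\"ahler classes $\Omega_1,\dots,\Omega_k$ with sum $2\pi c_1(X)$. By a \emph{tuple} we mean a $k$-tuple $\bomega=(\omega_i)$ of K\"ahler metrics $\omega_i\in\Omega_i$. Following Hultgren-Witt Nystr\"om \cite{HN}, a tuple is called \emph{coupled K\"ahler-Einstein} (CKE) if
\[
\Ric(\omega_1)=\dots=\Ric(\omega_k)=\sum_j\omega_j .
\]
For the existence problem and its relation to algebraic stability, see \cite{AN,FH,HN,Zh21}.

Takahashi \cite{Tak} proposed to construct such metrics by the \emph{coupled Ricci iteration} $\bomega_{\ell+1}=\cI(\bomega_\ell)$, in which one solves successively
\begin{equation}\label{CRI}
\Ric(\omega_{\ell+1,i})=\sum_{j\leq i}\omega_{\ell+1,j}+\sum_{j>i}\omega_{\ell,j},\qquad i=1,\dots,k.
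\end{equation}
Each of these twisted K\"ahler-Einstein equations has at most one solution. We say that the iteration is \emph{defined} if all of them are solvable. Takahashi proved smooth convergence when a CKE metric exists and $G$ is trivial \cite[Theorem 1.3]{Tak}. For general $G$ he expected convergence in the Cheeger-Gromov sense. Convergence modulo automorphisms is known for Rubinstein's Ricci iteration \cite{Rub} by Darvas-Rubinstein \cite{DR}, and for its constant scalar curvature version by Zhang \cite{Zh23}. For \eqref{CRI} we know of no result beyond \cite{Tak}.

Our first theorem proves a strong form of Takahashi's expectation. The metrics of a CKE tuple $\bomega^*$ have a common normalized volume form $\mu$. Let $A_i=-\Delta_{\omega_i^*}$ be their nonnegative $\bar\partial$-Laplacians, acting on functions of $\mu$-mean zero. Define a linear operator $T\colon(u_i)\mapsto(v_i)$ by
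\begin{equation}\label{GS}
(A_i-1)v_i=\sum_{j<i}v_j+\sum_{j>i}u_j,\qquad i=1,\dots,k,
\end{equation}
and put
\[
q:=\sup\{|z| \mid z\in\operatorname{Spec}T,\ z\neq1\}.
\]
CKE metrics are unique modulo $G$ \cite{HN}, so $q$ does not depend on $\bomega^*$.

\begin{thm}\label{main}
Suppose that $(\Omega_i)$ admits a CKE metric. Then $q<1$, and for every initial tuple the coupled Ricci iteration is defined and converges smoothly to a CKE metric $\bomega_\infty$. For all $m\geq 0$ and $\sigma>q$,
\[
\|\bomega_\ell-\bomega_\infty\|_{C^m}=O(\sigma^\ell).
\]
The rate is optimal: for each $0<\sigma<q$ there are initial tuples for which this bound fails already with $m=0$.
\end{thm}

Next we drop the existence assumption. Let $\rho_i(\bomega)$ be the coupled Ricci potentials, and let $\bD$ and $\bJ$ be the coupled Ding and Aubin functionals (see Section \ref{energy}). The quantity
\[
r(\bomega):=\max_i\ \osc_X\rho_i(\bomega)
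\]
vanishes exactly at CKE metrics. We call $(\Omega_i)$ \emph{semistable} if $\bD+\delta\bJ$ is bounded from below for every $\delta>0$. Only this analytic notion of semistability is used in the paper.

\begin{thm}\label{ding}
For any decomposition $(\Omega_i)$, the following are equivalent:
\begin{enumerate}
\item $(\Omega_i)$ is semistable;
\item $\bD$ is bounded from below;
\item $\inf_{\bomega}r(\bomega)=0$.
\end{enumerate}
\end{thm}

This is a coupled counterpart of a theorem of C.~Li \cite{Li}. It allows us to describe the iteration in all remaining cases.

\begin{thm}\label{rest}
Suppose that $(\Omega_i)$ admits no CKE metric, and let $\bomega_0$ be any tuple.
\begin{enumerate}
\item If $(\Omega_i)$ is semistable, then the iteration is defined, $\bD(\bomega_\ell)$ decreases to $\inf\bD>-\infty$, and
\[
\sum_\ell r(\bomega_\ell)^2<\infty,\qquad\sum_\ell r(\bomega_\ell)=\infty.
\]
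\item If $(\Omega_i)$ is not semistable and the iteration is defined, then there is $c>0$, independent of $\bomega_0$, such that for all $\ell\geq1$,
\[
r(\bomega_\ell)\geq c,\qquad\bD(\bomega_{\ell+1})\leq\bD(\bomega_\ell)-c.
\]
\end{enumerate}
\end{thm}

Thus the sequence $r(\bomega_\ell)$ along any one orbit tells which of the three cases occurs. We do not determine the exact decay rate, or the Gromov-Hausdorff limits, in Theorem \ref{rest} (1).

The key estimate bounds the length of one step by the decrease of $\bD$, with constants depending only on the classes (Proposition \ref{step}). It rests on a spectral gap controlled by intersection numbers (Lemma \ref{gap}). Given this estimate, we obtain subsequential convergence modulo $G$ from coercivity, as in \cite{DR}. We then remove the automorphisms by linearizing along the manifold of fixed points. This is a classical method, which Seyyedali \cite{Sey} recently used to find the optimal rate of Donaldson's iteration. Theorems \ref{ding} and \ref{rest} need in addition a partial $C^0$-estimate for irrational classes (Proposition \ref{partial}). We deduce it from the polarized estimate of Liu-Sz\'ekelyhidi \cite{LS}.

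Section \ref{prelim} contains the estimates that do not involve the iteration. In Section \ref{iteration} we study a general orbit, and then treat decompositions with and without CKE metrics. The proof of Theorem \ref{main} does not use Sections \ref{secpartial} and \ref{seclower}.

\section{Preliminaries}\label{prelim}
\subsection{Energy functionals}\label{energy}
For a K\"ahler metric $\omega$ we write
\[
\mu_\omega=\frac{\omega^n}{[\omega]^n},\quad\omega_u=\omega+\dd u,\quad\Delta_\omega u=\Tr_\omega\dd u,\quad|\nabla u|_\omega^2=|\bar\partial u|^2_\omega.
\]
The Aubin-Mabuchi energy and Aubin's functionals are
\begin{gather*}
E_\omega(u)=\frac1{(n+1)[\omega]^n}\sum_{a=0}^n\int_Xu\,\omega^a\wedge\omega_u^{n-a},\qquad J_\omega(u)=\int_Xu\,d\mu_\omega-E_\omega(u),\\
I_\omega(u)=\int_Xu\,(d\mu_\omega-d\mu_{\omega_u})=\frac1{[\omega]^n}\sum_{a=0}^{n-1}\int_X\sqrt{-1}\partial u\wedge\bar\partial u\wedge\omega^a\wedge\omega_u^{n-1-a}.
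\end{gather*}
Recall that $E_\omega$ is concave with differential $\mu_{\omega_u}$, and that both $J$ and $I-J$ lie between $I/(n+1)$ and $I$.

Suppose that $\dd w=\beta_1-\beta_2$ with $\beta_1,\beta_2$ smooth, closed and semipositive. Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_Xw\,(d\mu_{\omega_u}-d\mu_\omega)\Big|\leq\frac{n[\beta_1]\cdot[\omega]^{n-1}}{[\omega]^n}\,\osc u.
\end{equation}

For a tuple $\bomega$, let $\nu(\bomega)$ be the probability volume form whose Ricci form is $\sum_i\omega_i$. The coupled Ricci potentials are $\rho_i(\bomega)=\log(\nu(\bomega)/\mu_{\omega_i})$. Each of them vanishes somewhere, so $|\rho_i(\bomega)|\leq r(\bomega)$. Fix a reference tuple $\btheta=(\theta_i)$, and set $\theta=\sum_i\theta_i$ and $\nu_0=\nu(\btheta)$. For $\omega_i=\theta_i+\dd\phi_i$, the form $\nu(\bomega)$ is a constant multiple of $e^{-\sum_i\phi_i}\nu_0$, and we put
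\[
\bD(\bomega)=-\sum_iE_{\theta_i}(\phi_i)-\log\int_Xe^{-\sum_i\phi_i}d\nu_0,\qquad\bJ(\bomega)=\sum_iJ_{\theta_i}(\phi_i).
\]
A change of $\btheta$ alters $\bD$ by a constant and $\bJ$ by a bounded function. Takahashi \cite[Theorem 1.2]{Tak} proved that if a CKE metric exists, then for some $\delta,C>0$,
\begin{equation}\label{coercive}
\bD(\bomega)\geq\delta\inf_{g\in G}\bJ(g^*\bomega)-C.
\end{equation}

\begin{lem}\label{slope}
There is $C=C(\btheta)$ such that for all tuples $\bomega=(\theta_i+\dd\phi_i)$ and $\bomega'$,
\[
\bD(\bomega')\geq\bD(\bomega)-(e^{r(\bomega)}-1)\Big(\bJ(\bomega')+\sum_i\osc\phi_i+C\Big).
\]
\end{lem}
\begin{proof}
Write $\omega_i'=\omega_i+\dd u_i$ with $\sup u_i=0$. Let $u_i^t$, $0\leq t\leq 1$, be the bounded $\omega_i$-PSH geodesic from $0$ to $u_i$. It is convex and Lipschitz in $t$, so its initial velocity $\dot u_i$ is bounded and nonpositive. Since $tE_{\omega_i}(u_i)=E_{\omega_i}(u_i^t)\leq\int u_i^t\,d\mu_{\omega_i}$, we have $E_{\omega_i}(u_i)\leq\int\dot u_i\,d\mu_{\omega_i}$.

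By Berndtsson's theorem \cite[Theorem 1.1]{Ber}, the function $t\mapsto-\log\int e^{-\sum u_i^t}d\nu(\bomega)$ is convex. Hence
\[
-\log\int_Xe^{-\sum_iu_i}d\nu(\bomega)\geq\sum_i\int_X\dot u_i\,e^{\rho_i(\bomega)}d\mu_{\omega_i}\geq e^{r(\bomega)}\sum_iE_{\omega_i}(u_i),
\]
and so $\bD(\bomega')-\bD(\bomega)\geq(e^{r(\bomega)}-1)\sum_iE_{\omega_i}(u_i)$. Finally, $\sup(\phi_i+u_i)\geq\inf\phi_i$ gives
\[
-E_{\omega_i}(u_i)=E_{\theta_i}(\phi_i)-E_{\theta_i}(\phi_i+u_i)\leq\osc\phi_i+J_{\theta_i}(\phi_i+u_i)+C.\qedhere
\]
\end{proof}

\subsection{Metrics with a positive Ricci lower bound}
Kernels and $L^p$-norms are taken with respect to $\mu_\omega$, and $\bar u$ denotes the $\mu_\omega$-mean of $u$. Let $-B_\omega$ be the infimum of the mean-zero Green function of $\omega$. Green's formula gives $\sup v\leq\bar v+nB_\omega$ for every $\omega$-PSH function $v$. Applying this to $\omega$ and to $\omega_u$, we get
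\begin{equation}\label{green}
\osc u\leq I_\omega(u)+n(B_\omega+B_{\omega_u}).
\end{equation}
If $\Ric(\omega)\geq s\omega$ with $s>0$, then $B_\omega\leq C(n)/s$ by \cite[Theorem 3.2]{BM} and Myers' theorem. Moreover the first positive eigenvalue of $-\Delta_\omega$ satisfies $\lambda_1(\omega)\geq s$, with strict inequality if $\Ric(\omega)>s\omega$.

Suppose that $\Ric(\omega)\geq\omega/2$. By the Li-Yau estimate \cite{LY}, Myers' theorem and volume comparison, the kernel of $e^{\tau\Delta_\omega}$ is at most $C(n)\tau^{-n}$ for $0<\tau\leq2$. If $\Delta_\omega u\geq-b$, then $u\leq e^{\tau\Delta_\omega}u+\tau b$. Therefore
\begin{equation}\label{heat}
\sup u-\bar u\leq\tau b+C(n)\tau^{-n/2}\|u-\bar u\|_{L^2},\qquad0<\tau\leq1.
\end{equation}

\begin{lem}\label{interp}
Suppose that $\Ric(\omega)\geq\omega/2$ and $\Ric(\omega_u)\geq\omega_u/2$. Put $b=\min\{n,\osc\log(\omega_u^n/\omega^n)\}$. Then for $0<\tau\leq1$,
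\[
\osc u\leq2\tau b+I_\omega(u)+C(n)\tau^{-n/2}I_\omega(u)^{1/2}.
\]
\end{lem}
\begin{proof}
We have $\Delta_\omega u\geq-n$ and $\Delta_{\omega_u}u\leq n$. The inequality $\log x\leq x-1$ also gives $\Delta_{\omega_u}u\leq\log(\omega_u^n/\omega^n)\leq\Delta_\omega u$, and the middle function vanishes somewhere. So \eqref{heat} applies to $(\omega,u)$ and to $(\omega_u,-u)$. For either metric, the Poincar\'e inequality bounds the variance of $u$ by $2nI_\omega(u)$. Adding the two estimates proves the lemma.
\end{proof}

\subsection{Twisted K\"ahler-Einstein metrics}
Let $\chi,\alpha$ be K\"ahler forms with $[\chi+\alpha]=2\pi c_1(X)$, and let $\nu$ be the probability volume form with Ricci form $\chi+\alpha$. Aubin's path $\omega_s=\chi+\dd u_s$, $0\leq s\leq1$, is given by
\begin{equation}\label{aubin}
\mu_{\omega_s}=\frac{e^{-su_s}\nu}{\int_Xe^{-su_s}d\nu},\qquad\text{that is,}\qquad\Ric(\omega_s)=s\omega_s+(1-s)\chi+\alpha.
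\end{equation}
The next lemma is the twisted version of results of Bando-Mabuchi \cite{BM}; see also \cite{Sze}.

\begin{lem}\label{path}
There is a unique maximal smooth path of solutions $\omega_s$ starting at $s=0$. Along it $(I_\chi-J_\chi)(u_s)$ is nondecreasing, and
\begin{equation}\label{identity}
sE_\chi(u_s)+\log\int_Xe^{-su_s}d\nu=\int_0^s(I_\chi-J_\chi)(u_t)\,dt.
\end{equation}
If $I_\chi(u_s)$ is bounded, the path reaches $s=1$. Any solution of $\Ric(\omega)=\omega+\alpha$ is the endpoint $\omega_1$ of this path.
\end{lem}
\begin{proof}
At $s=0$ there is a unique solution by the Calabi-Yau theorem. Every solution has $\lambda_1(\omega_s)>s$, so it lies on a locally unique smooth path. Along such a path,
\begin{equation}\label{udot}
(\Delta_{\omega_s}+s)\dot u_s=-u_s+\text{const}.
\end{equation}
Hence
\[
\frac d{ds}(I_\chi-J_\chi)(u_s)=\int_X\big((\Delta_{\omega_s}\dot u_s)^2-s|\nabla\dot u_s|_{\omega_s}^2\big)d\mu_{\omega_s}\geq0.
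\]
The derivative of the left side of \eqref{identity} is $E_\chi(u_s)-\int u_s\,d\mu_{\omega_s}=(I_\chi-J_\chi)(u_s)$, which proves \eqref{identity}.

By \eqref{green}, a bound on $I_\chi(u_s)$ gives a bound on $s\osc u_s$. The estimates of Aubin and Yau then give closedness. By monotonicity this applies to the path going backwards from any solution at $s=1$. That path therefore reaches $s=0$ and coincides with the first one.
\end{proof}

We will use the resulting Moser-Trudinger inequality: if $\Ric(\omega)>\omega$, then
\begin{equation}\label{MT}
E_\omega(u)+\log\int_Xe^{-u}d\mu_\omega\leq0\qquad\text{for all bounded $\omega$-PSH $u$}.
\end{equation}
When $\omega_u$ is K\"ahler, take $\chi=\omega_u$ and $\alpha=\Ric(\omega)-\omega$. Then $u_1=-u$, and \eqref{MT} follows from \eqref{identity} at $s=1$. The general case follows because, for a K\"ahler form $\omega$, every $\omega$-PSH function is a decreasing limit of smooth K\"ahler potentials \cite{BK}.

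\begin{lem}\label{defined}
If $(\Omega_i)$ is semistable, the iteration is defined for every initial tuple.
\end{lem}
\begin{proof}
Since $\btheta$ is arbitrary, it suffices to bound $I_\chi(u_s)$ for $\chi=\theta_i$ and $\alpha=\sum_{j\neq i}\theta_j$. We test $\bD$ on a tuple whose metrics have equal volume forms, as in the thermodynamical formalism (see \cite{AN}). Write $E_j,I_j,J_j$ for the functionals of $\theta_j$. Put $\mu=\mu_{\omega_s}$, and let $\omega'_j=\theta_j+\dd\psi_j$ solve $\mu_{\omega'_j}=\mu$. We may take $\psi_i=u_s$ and $\sup u_s=0$. By \eqref{identity},
\[
\int_X\log\frac\mu{\nu_0}\,d\mu=s(I_i-J_i)(u_s)-\int_0^s(I_i-J_i)(u_t)\,dt\leq(I_i-J_i)(u_s).
\]
Jensen's inequality now gives
\[
\bD(\bomega')\leq\int_X\log\frac\mu{\nu_0}\,d\mu-\sum_j(I_j-J_j)(\psi_j)\leq-\sum_{j\neq i}(I_j-J_j)(\psi_j).
\]
For small $t>0$ we have $0<\theta_j+t\dd u_s\leq C(\theta_i+\omega_s)$, and so $J_j(tu_s)\leq I_j(tu_s)\leq Ct^2I_i(u_s)$. Also $-\int u_s\,d\mu\geq I_i(u_s)$ and $\int u_s\,d\mu_{\theta_j}\geq-C$. By the concavity of $E_j$,
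\[
(I_j-J_j)(\psi_j)\geq E_j(tu_s)-t\int_Xu_s\,d\mu\geq(t-Ct^2)I_i(u_s)-C.
\]
Fix $t$ with $t>Ct^2$. As $k\geq2$, we obtain $\bD(\bomega')\leq-c\bJ(\bomega')+C$, with $c,C>0$ independent of $s$. Semistability then bounds $\bJ(\bomega')$, and hence $I_i(u_s)$.
\end{proof}

\subsection{A partial $C^0$-estimate for arbitrary K\"ahler classes}\label{secpartial}
A \emph{Fubini-Study form} of a very ample line bundle $H$ is a form given locally by $\dd\log\sum_j|\sigma_j|^2$, where $(\sigma_j)$ is a basis of $H^0(X,H)$.

\begin{prop}\label{partial}
Let $\Omega$ be a K\"ahler class on $X$. There are finitely many line bundles $H_e$, with $H_e$ and $K_X\otimes H_e$ very ample, and constants $\kappa_e,C>0$ with the following property. Every K\"ahler metric $\omega\in\Omega$ with $\Ric(\omega)>\omega$ can be written as
\[
\omega=\sum_e\kappa_e\,\omega_{FS,e}+\dd u,\qquad\osc u\leq C,
\]
where $\omega_{FS,e}$ is a Fubini-Study form of $H_e$.
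\end{prop}

We use the following theorem of Liu-Sz\'ekelyhidi \cite{LS}. See \cite[Sections 1 and 2]{Zh19} for this formulation, up to rescaling.

\smallskip
\noindent\textbf{(LS)} \emph{Given $d,\Lambda,D$, there are $m$ and $C$ such that the following holds. Let $(L,h)$ be a Hermitian holomorphic line bundle on a compact complex $d$-fold. Suppose that its curvature $\eta$ is K\"ahler, with $\Ric(\eta)\geq-\Lambda\eta$ and diameter at most $D$. Then any $L^2$-orthonormal basis $(S_b)$ of $H^0(L^m)$ satisfies $C^{-1}\leq\sum_b|S_b|^2_{h^m}\leq C$.}
\smallskip

We will apply (LS) to an auxiliary metric on a projective bundle over $X$. Applying (LS) to an auxiliary metric of prescribed volume form is an idea from \cite{Zh19}.

For a probability measure $\mu$, define the Orlicz norm and seminorm
\[
\|w\|_\mu=\inf\Big\{K>0\ \Big|\ \int e^{|w|/K}d\mu\leq2\Big\},\qquad[w]_\mu=\inf_{c\in\R}\|w-c\|_\mu.
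\]
Then $\int|w|\,d\mu\leq\|w\|_\mu$ and $\|w-\int w\,d\mu\|_\mu\leq2[w]_\mu$. If $f\mu$ is another probability measure, the Cauchy-Schwarz and Jensen inequalities give, with an absolute constant $C$,
\begin{equation}\label{change}
\|w\|_{f\mu}\leq C\big(1+\log\|f\|_{L^2(\mu)}\big)\|w\|_\mu.
\end{equation}
The next lemma adapts Ko\l odziej's $C^0$-estimate \cite{Kol} and the diameter estimate of Fu-Guo-Song \cite{FGS}.

\begin{lem}\label{orlicz}
Let $(Y,\eta)$ be a compact K\"ahler manifold of dimension $d$, and put $\mu=\mu_\eta$. Suppose that $[v]_\mu\leq K$ for all smooth $\eta$-PSH functions $v$.
\begin{enumerate}
\item Every $\eta$-PSH function $v$ satisfies $\sup v\leq\int v\,d\mu+C(d)K$.
\item If $\eta_u$ is K\"ahler and $\mu_{\eta_u}=f\mu$, then $\osc u\leq C(d)K(1+\log\|f\|_{L^2(\mu)})$.
\item If $\Ric(\eta)\geq-\Lambda\eta$, then $\operatorname{diam}(Y,\eta)\leq C(d,K,\Lambda)$.
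\end{enumerate}
\end{lem}
\begin{proof}
(1) By regularization we may assume that $v$ is smooth, with mean zero. Let $M<\infty$ be the supremum of $\sup v$ over all such $v$. After doubling $K$, they all satisfy $\mu(|v|\geq Kt)\leq2e^{-t}$. We claim that for $0<\delta\leq1/2$ and $t>0$,
\[
\mu(v\geq s)<\delta^d\quad\Longrightarrow\quad\mu\big(v\geq s+2\delta(M+Kt)\big)\leq2e^{-t}.
\]
Choose a smooth positive probability density $f$ with $f>\delta^{-d}$ on $\{v\geq s\}$, and solve $\mu_{\eta_u}=f\mu$ with $\int u\,d\mu=0$. At a maximum point of $(1-\delta)v+\delta u$ we have $\delta\eta_u\leq\eta$. Thus $\delta^df\leq1$, and so $v<s$, at that point. It follows that $(1-\delta)v+\delta u\leq(1-\delta)s+\delta M$ everywhere. Hence $u\leq-Kt$ wherever $v\geq s+2\delta(M+Kt)$, which proves the claim.

For $j\geq0$ put $\delta_j=2^{-j-3}$ and $t_j=d(j+3)+1$, so that $2e^{-t_j}<\delta_j^d$. Define $s_0=Kt_0$ and $s_{j+1}=s_j+2\delta_j(M+Kt_{j+1})$. By induction $\mu(v\geq s_j)<\delta_j^d$. Therefore $\sup v\leq\lim s_j\leq M/2+C(d)K$. Taking the supremum over $v$ bounds $M$.

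(2) A smooth $\eta_u$-PSH function $v=(v+u)-u$ is a difference of smooth $\eta$-PSH functions. By \eqref{change}, $\eta_u$ satisfies the hypothesis of the lemma with $K'=CK(1+\log\|f\|_{L^2(\mu)})$. Apply (1) to $(\eta,u)$ and to $(\eta_u,-u)$. The two means of $u$ differ by at most $CK'$, again by \eqref{change}.

(3) Let $x\in Y$ and $V=\mu(B(x,1))$. Choose a smooth positive probability density $f$ with $\|f\|_{L^2(\mu)}\leq2$ and $f\geq V^{-1/2}/2$ on $B(x,1)$. By (2), the equation $\mu_{\eta_u}=f\mu$ has a solution with $|u|\leq C$. By the arithmetic-geometric mean inequality, $d+\Delta_\eta u\geq f^{1/d}$. By \cite[Theorem 6.33]{CC} there is a cutoff function $0\leq\zeta\leq1$, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$, with $|\Delta_\eta\zeta|\leq C(d,\Lambda)$. Using volume doubling,
\[
2^{-1/d}V^{1-\frac1{2d}}\leq\int_Y\zeta\,(d+\Delta_\eta u)\,d\mu\leq C\mu(B(x,2))\leq CV.
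\]
So every unit ball has measure at least $c>0$, which bounds the diameter.
\end{proof}

\begin{lem}\label{conc}
There is $C=C(X,\Omega)$ such that $[w]_{\mu_\omega}\leq C$ for every $\theta$-PSH function $w$ and every K\"ahler metric $\omega\in\Omega$ with $\Ric(\omega)>\omega$.
\end{lem}
\begin{proof}
Put $\mu=\mu_\omega$. Let $v$ be smooth and $\omega$-PSH with $\sup v=0$, and set $v_t=\max\{v+t,0\}$. All terms in $E_\omega(v_t)$ are nonnegative, so $(n+1)E_\omega(v_t)\geq\int v_t\,d\mu\geq t-nB_\omega$. By \eqref{MT},
\[
\mu(v\leq-t)\leq\int_Xe^{-v_t}d\mu\leq C(n)e^{-t/(n+1)}.
\]
Thus Lemma \ref{orlicz} applies to $\omega$ with $K=C(n)$.

Let $w$ be smooth and $\theta$-PSH, and let $f$ be a smooth positive probability density. Yau's theorem, \eqref{ibp} and Lemma \ref{orlicz} (2) give
\[
\Big|\int_X(w-\bar w)f\,d\mu\Big|\leq C\big(1+\log\|f\|_{L^2(\mu)}\big).
\]
By approximation this holds for $f=\mathbf1_S/\mu(S)$, where $S=\{\pm(w-\bar w)\geq t\}$, provided $\mu(S)>0$. Hence $\mu(S)\leq Ce^{-t/C}$, and $\|w-\bar w\|_\mu\leq C$. Regularization and Fatou's lemma remove the smoothness assumption.
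\end{proof}

\begin{proof}[Proof of Proposition \ref{partial}]
All constants in this proof are independent of $\omega$.

\smallskip
\textbf{(The projective bundle)} Since $H^{2,0}(X)=0$, the K\"ahler cone is open in $H^2(X,\R)$. So there are Hermitian line bundles $L_0,\dots,L_N$, $N\geq1$, with K\"ahler curvature forms $\vartheta_a$, such that $\Omega=\kappa\sum_ac_a[\vartheta_a]$. Here $\kappa>0$, and $c=(c_a)$ lies in the standard simplex $\Sigma\subset\R^{N+1}$. Write
\[
\omega=\kappa\Big(\sum_ac_a\vartheta_a+\dd\phi\Big),\qquad\int_X\phi\,d\mu_\omega=0.
\]
Let $\pi\colon Y\to X$ be the bundle of lines in $\bigoplus_aL_a^{-1}$. We omit $\pi^*$ from the notation. The induced metric on $\mathcal O_Y(1)$ has a K\"ahler curvature form $\vartheta_Y$. The torus $(S^1)^{N+1}$ acts, with weight decomposition
\[
H^0(Y,\mathcal O_Y(m))=\bigoplus_{|\gamma|=m}H^0(X,L^\gamma),\qquad L^\gamma=\bigotimes_aL_a^{\gamma_a}.
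\]
Let $y_a$ be the squared norm of the $a$-th fibre coordinate, which is a section of $\mathcal O_Y(1)\otimes L_a^{-1}$, and let $D_a$ be its divisor. Then $\sum_ay_a=1$ and
\begin{equation}\label{PL}
\dd\log y_a=2\pi[D_a]+\vartheta_a-\vartheta_Y.
\end{equation}

\smallskip
\textbf{(A measure on $Y$)} The function $w_0=\log(\nu_0/\mu_\omega)$ is $\theta$-PSH. By Lemma \ref{conc}, we can fix $\delta\in(0,1)$ so that the probability measure $\mu'$ proportional to $e^{\delta w_0}\mu_\omega$ satisfies $\|\mu'/\mu_\omega\|_{L^2(\mu_\omega)}\leq2$. Its Ricci form is $(1-\delta)\Ric(\omega)+\delta\theta\geq\delta\theta$.

Fix $\beta\in(0,1)$ with $\beta\sum_a\vartheta_a\leq\delta\theta$. Give each fibre of $\pi$ the probability measure proportional to $\prod_ay_a^\beta$ times the Haar measure of its open orbit $(\C^*)^N$. In a unitary frame this is one fixed measure on $\mathbb P^N$, with an $L^p$ density for some $p>1$. Let $\mu_Y$ be the integral of these measures against $\mu'$. Write $\mu_Y=e^{-\Phi}dV$, where $dV$ is a fixed smooth torus-invariant volume form. By \eqref{PL},
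\[
\Ric(dV)+\dd\Phi=\Ric(\mu')+\beta\Big((N+1)\vartheta_Y-\sum_a\vartheta_a\Big)+2\pi(1-\beta)\sum_a[D_a]\geq0.
\]
We claim that
\begin{equation}\label{concY}
[w]_{\mu_Y}\leq C\qquad\text{for all smooth $\vartheta_Y$-PSH functions $w$}.
\end{equation}
Let $\hat w(x)$ be the maximum of $w$ on $\pi^{-1}(x)$. Using finitely many local trivializations, we see that $\hat w$ is continuous and $C\theta$-PSH. Thus $[\hat w]_{\mu'}\leq C$ by Lemma \ref{conc} and \eqref{change}. On each fibre, $w-\hat w$ is PSH with respect to the standard Fubini-Study form and has supremum zero. The positivity of Tian's $\alpha$-invariant of $\mathbb P^N$ and H\"older's inequality give $\|w-\hat w\|_{\mu_Y}\leq C$. This proves \eqref{concY}.

\smallskip
\textbf{(A smooth metric on $Y$)} Fix $\Lambda>0$ such that $\Theta=\Lambda\vartheta_Y+\Ric(dV)$ is K\"ahler. We construct a torus-invariant K\"ahler metric $\eta\in[\vartheta_Y]$ with
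\begin{equation}\label{eta}
\Ric(\eta)\geq-\Lambda\eta,\qquad\mu_\eta\leq2\mu_Y.
\end{equation}
By \cite{Kol}, $\mu_Y$ is the normalized Monge-Amp\`ere measure of a continuous $\vartheta_Y$-PSH function $\varphi$, which is invariant by uniqueness. The function $\Psi=\Lambda\varphi+\Phi$ is $\Theta$-PSH. By \cite{BK} and averaging, there are smooth invariant $\Theta$-PSH functions $\Psi_j$ decreasing to $\Psi$. The Aubin-Yau theorem gives invariant K\"ahler metrics $\eta_j=\vartheta_Y+\dd\varphi_j$ with
\[
\mu_{\eta_j}=e^{\Lambda\varphi_j-\Psi_j}dV.
\]
They satisfy $\Ric(\eta_j)=-\Lambda\eta_j+\Theta+\dd\Psi_j\geq-\Lambda\eta_j$.

The function $\varphi$ solves the same equation with $\Psi$ in place of $\Psi_j$. The comparison principle therefore gives $\varphi_j\geq\varphi_{j+1}\geq\varphi$. By Bedford-Taylor continuity $\lim\varphi_j$ solves the equation with $\Psi$, so it equals $\varphi$. The convergence is uniform by Dini's theorem. Since $\mu_{\eta_j}\leq e^{\Lambda(\varphi_j-\varphi)}\mu_Y$, the metric $\eta=\eta_j$ satisfies \eqref{eta} for large $j$.

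\smallskip
\textbf{(Sections)} Write $\eta=\vartheta_Y+\dd\phi_Y$ with $\int\phi_Y\,d\mu_\eta=0$. Smooth $\eta$-PSH functions are differences of smooth $\vartheta_Y$-PSH functions. By \eqref{concY} and \eqref{eta}, Lemma \ref{orlicz} applies to $\eta$ with a uniform $K$. In particular (LS) applies, with uniform $m$ and $C$.

Choose an orthonormal basis of weight vectors, and let $s_b\in H^0(X,L^{\gamma_b})$ be the corresponding sections. Put $f_b=\frac1m\log|s_b|^2$ and $p_b=\gamma_b/m\in\Sigma$. The number of indices $b$ is fixed, so (LS) says that
\begin{equation}\label{bergman}
\Big|\phi_Y-\max_b\big(f_b+\langle p_b,\log y\rangle\big)\Big|\leq C.
\end{equation}
The functions $\phi$ and $f_b$ are $C\theta$-PSH. By Lemma \ref{conc}, \eqref{change} and \eqref{eta}, their means with respect to $\mu_\omega$ and $\mu_\eta$ differ by at most $C$. Also $\int|\log y_a|\,d\mu_\eta\leq C$. Integrating \eqref{bergman} against $\mu_\eta$ therefore gives $\int f_b\,d\mu_\omega\leq C$. Using Lemma \ref{conc} once more,
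\begin{equation}\label{plus}
\int_X\max\{0,\max_bf_b\}\,d\mu_\omega\leq C.
\end{equation}
By \eqref{PL}, the function $\phi+\langle c,\log y\rangle-\phi_Y$ is $\eta$-PSH. Its mean is bounded, so it is at most $C$ by Lemma \ref{orlicz} (1). The entries of $p_b-c$ sum to zero. Hence \eqref{bergman} gives
\begin{equation}\label{LP}
\phi(x)\leq\max_b\big(f_b(x)+\langle p_b-c,\xi\rangle\big)+C\qquad\text{for all }x\in X,\ \xi\in\R^{N+1}.
\end{equation}

\smallskip
\textbf{(Passing to rational classes)} Consider the finitely many simplices, of any dimension, that contain $c$ and have vertices in $\Sigma\cap\frac1m\Z^{N+1}$. Their intersection is a rational polytope. Write $c=\sum_e\lambda_ec^e$ as a convex combination of some of its vertices, with $\lambda_e>0$. Let $R$ be a common denominator of the barycentric coordinates of all $c^e$ in all these simplices. Put $H_e=L^{Rmc^e}$ and $\kappa_e=\kappa\lambda_e/(Rm)$. After replacing $R$ by a multiple, $H_e$ and $K_X\otimes H_e$ are very ample. These choices do not depend on $\omega$.

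Define
\[
\psi_e=\frac1{Rm}\log\sum_\sigma|\sigma|^2,\qquad\psi=\sum_e\lambda_e\psi_e.
\]
Here $\sigma$ runs over a fixed basis of $H^0(X,H_e)$ together with all products of $R$ of the sections $s_b$ of total weight $Rmc^e$. The sum defines a positive definite Hermitian form on $H^0(X,H_e)^*$, so it equals the sum of squares of some basis. Thus $\kappa(\sum_ac_a\vartheta_a+\dd\psi)=\sum_e\kappa_e\omega_{FS,e}$, and it remains to bound $|\phi-\psi|$.

Fix $x$, and discard the indices with $f_b(x)=-\infty$. Linear programming duality applied to \eqref{LP} gives a convex combination $c=\sum_bt_bp_b$ with $\phi(x)\leq\sum_bt_bf_b(x)+C$. Taking a basic optimal solution, we may assume that the $p_b$ with $t_b>0$ are affinely independent. They span one of the simplices above. Let $(t_b^e)_b$ be the barycentric coordinates of $c^e$ in this simplex. Then $t_b=\sum_e\lambda_et_b^e$, and $\prod_bs_b^{Rt_b^e}$ is one of the sections in the definition of $\psi_e$. Hence $\sum_bt_b^ef_b(x)\leq\psi_e(x)$, and $\phi\leq\psi+C$.

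Conversely, $\psi\leq\max\{0,\max_bf_b\}+C$, so $\int(\psi-\phi)\,d\mu_\omega\leq C$ by \eqref{plus}. The function $\kappa(\psi-\phi)$ is $\omega$-PSH and $B_\omega\leq C(n)$. Therefore $\psi\leq\phi+C$.
\end{proof}

\subsection{A lower bound for the Ding functional}\label{seclower}
Deducing an energy bound from a partial $C^0$-estimate is a strategy of Tian and Paul. The description of energy functionals by logarithms of norms used below follows the ideas of \cite{Pau,BHJ}.

\begin{prop}\label{lower}
If $(\Omega_i)$ is semistable, then $\bD$ is bounded from below on the set of tuples $\bomega$ such that $\rho_k(\bomega)=0$ and $\Ric(\omega_i)>\omega_i$ for all $i$.
\end{prop}
\begin{proof}
Let $H_{i,e}$ and $\kappa_{i,e}$ be given by Proposition \ref{partial} for $\Omega_i$, and fix a basis of each $H^0(X,H_{i,e})$. An element $g$ of $\Gamma=\prod_{i,e}GL(H^0(X,H_{i,e}))$ moves these bases. It thus determines Fubini-Study forms, and a tuple $\bomega(g)$ with $\omega_i(g)=\sum_e\kappa_{i,e}\omega_{FS,i,e}(g)$. Take $\btheta=\bomega(\mathrm{id})$, write $\omega_i(g)=\theta_i+\dd\psi_i(g)$, and put $\mu_g=\mu_{\omega_k(g)}$. Define
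\begin{align*}
\bM(g)&=\bD(\bomega(g))+\int_X\log\frac{\mu_g}{\nu(\bomega(g))}\,d\mu_g\\
&=\int_X\Big(\log\frac{\mu_g}{\nu_0}+\sum_i\psi_i(g)\Big)d\mu_g-\sum_iE_{\theta_i}(\psi_i(g)).
\end{align*}
By Jensen's inequality, $\bM(g)\geq\bD(\bomega(g))$.

\smallskip
\textbf{(The form of $\bM$)} Let $\cL$ be the space of functions on $\Gamma$ of the form $\sum_ja_j\log\|P_j\|+O(1)$, where the sum is finite, $a_j\in\R$, and $P_j\colon\Gamma\to\C^{n_j}\setminus\{0\}$ are regular maps. We show that $\bM$ and $\bJ(\bomega(\cdot))$ belong to $\cL$.

Let $H$ be a very ample line bundle with a fixed Fubini-Study metric $h$. Call $u(g)=\log\sum_j|\sigma_j(g)|_h^2$ an \emph{algebraic potential} if the $\sigma_j\colon\Gamma\to H^0(X,H)$ are regular maps whose values at each $g$ have no common zero. The zero function is an example. Let $u_0,\dots,u_n$ be algebraic potentials, on possibly different bundles with curvature forms $\vartheta_0,\dots,\vartheta_n$. We claim that
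\begin{equation}\label{mixed}
\int_Xu_0(g)\bigwedge_{a=1}^n\big(\vartheta_a+\dd u_a(g)\big)\in\cL.
\end{equation}
Let $S_a$ be the linear combination of the sections defining $u_a(g)$ with independent standard complex Gaussian coefficients. Form $S_0'$ in the same way from the basis defining the metric $h$ of the zeroth bundle. Then
\[
\mathbb E\log|S_0(x)/S_0'(x)|^2=u_0(g)(x).
\]
By the Poincar\'e-Lelong formula and independence, the expected counting measure of $Z=\{S_1=\dots=S_n=0\}$ is $(2\pi)^{-n}\bigwedge_a(\vartheta_a+\dd u_a(g))$. The resultant of the $n+1$ bundles \cite[Chapter 3]{GKZ} is a polynomial in the sections which vanishes exactly when they have a common zero. It satisfies the product formula
\[
\frac{\Res(S_0,S_1,\dots,S_n)}{\Res(S_0',S_1,\dots,S_n)}=\prod_{x\in Z}\frac{S_0(x)}{S_0'(x)}.
\]
So the integral in \eqref{mixed} equals
\[
(2\pi)^n\big(\mathbb E\log|\Res(S_0,S_1,\dots,S_n)|^2-\mathbb E\log|\Res(S_0',S_1,\dots,S_n)|^2\big).
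\]
Both resultants are nonzero polynomials of fixed degree in the Gaussian variables, with coefficients regular in $g$. For nonzero polynomials $P$ of bounded degree, $\mathbb E\log|P|-\log\|P\|$ is bounded, being continuous on the unit sphere of coefficients. This proves \eqref{mixed}.

To treat $\log(\mu_g/\nu_0)$, put $H=\bigotimes_eH_{k,e}$. In local frames, let $F_e=\sum_j|\sigma_{e,j}|^2$ be the sum of squares of the moved basis of $H^0(X,H_{k,e})$, and let $F=\prod_eF_e$. The form $F_e^2\,\dd\log F_e$ is the sum of $\sqrt{-1}W\wedge\overline W$ over the forms $W=\sigma_{e,j}d\sigma_{e,j'}-\sigma_{e,j'}d\sigma_{e,j}$ with $j<j'$. Hence $F^2\omega_k(g)$ is a sum of such terms with $W\in H^0(X,\Omega_X^1\otimes H^2)$ regular in $g$. By the Cauchy-Binet formula, $F^{2n}\omega_k(g)^n$ is a sum of squares of sections of the very ample bundle $K_X\otimes H^{2n}$. These sections are regular in $g$ and have no common zero.

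It follows that $\log(\mu_g/\nu_0)$ is a fixed smooth function plus a fixed linear combination of algebraic potentials. It also follows that $\Ric(\omega_k(g))$ is a difference of closed semipositive forms in fixed classes. Expanding $\bM$ and $\bJ$ and applying \eqref{mixed}, we find that both lie in $\cL$.

\smallskip
\textbf{($\bM$ is bounded from below)} By Hironaka's theorem, $\Gamma$ has a smooth projective compactification with simple normal crossing boundary on which the finitely many maps $[P_j]$ to projective space extend to morphisms. Near a boundary point, let the boundary be $\{z_1\cdots z_p=0\}$. There each $P_j$ is a Laurent monomial in $z_1,\dots,z_p$ times a nonvanishing holomorphic vector. So
\[
\bM=\sum_{a=1}^p\alpha_a\log|z_a|^{-1}+O(1),\qquad\bJ=\sum_{a=1}^p\beta_a\log|z_a|^{-1}+O(1)
\]
for some real numbers $\alpha_a,\beta_a$. By semistability, $\bM+\delta\bJ$ is bounded from below for every $\delta>0$. Thus $\alpha_a+\delta\beta_a\geq0$ for every $\delta>0$, and so $\alpha_a\geq0$. By compactness, $\bM\geq-C$ on $\Gamma$.

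\smallskip
\textbf{(Comparison)} Let $\bomega$ be as in the statement. Proposition \ref{partial} gives $g$ such that the potentials of $\bomega(g)-\bomega$ have oscillation at most $C$. Hence $|\bD(\bomega(g))-\bD(\bomega)|\leq C$, and $\nu(\bomega(g))$ is uniformly comparable to $\nu(\bomega)=\mu_{\omega_k}$.

Put $w=\log(\mu_g/\mu_{\omega_k})$. Jensen's inequality gives $\int w\,d\mu_{\omega_k}\leq0$. The form $\dd w=\Ric(\omega_k)-\Ric(\omega_k(g))$ is a difference of closed semipositive forms in fixed classes, so \eqref{ibp} gives $\int w\,d\mu_g\leq C$. Therefore $\bD(\bomega)\geq\bM(g)-C\geq-C'$.
\end{proof}

\section{Coupled Ricci iteration}\label{iteration}
\subsection{General case}
Up to and including Proposition \ref{sweep}, constants depend only on $n$, $k$ and the intersection numbers of the classes $\Omega_i$. We first show that the twisting form raises the first eigenvalue by a definite amount. Only the volume forms of the two metrics need to be compared.

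\begin{lem}\label{gap}
Let $\omega\in\Omega_i$ and $\chi\in\Omega_p$ be K\"ahler metrics. Suppose that $\Ric(\omega)\geq s\omega+\chi$ with $1/2\leq s\leq1$, and that $\mu_\omega\leq K\mu_\chi$. Then $\lambda_1(\omega)\geq s+c/K$.
\end{lem}
\begin{proof}
Since $K\geq1$, we may assume that $\lambda=\lambda_1(\omega)\leq2$. Let $f$ be a real eigenfunction with $\int f^2d\mu_\omega=1$, and let $V$ be its $(1,0)$-gradient with respect to $\omega$. The Bochner-Kodaira formula gives
\[
\lambda^2\geq\int_X|V|^2_{\Ric(\omega)}\,d\mu_\omega\geq s\lambda+\int_X|V|_\chi^2\,d\mu_\omega.
\]
The pointwise Bochner formula gives $\Delta_\omega|\nabla f|_\omega^2\geq-4|\nabla f|_\omega^2$. By the heat kernel bound, $|\nabla f|_\omega^2\leq e^4e^{\Delta_\omega}|\nabla f|_\omega^2\leq C(n)$. Hence
\[
\int_X|\nabla f|_\chi^2\,d\mu_\omega\leq C(n)K\int_X\Tr_\chi\omega\,d\mu_\chi=C(n)K\,\frac{n\,\Omega_i\cdot\Omega_p^{n-1}}{\Omega_p^n}.
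\]
Now $|\nabla f|_\omega^2=V(f)\leq|V|_\chi|\nabla f|_\chi$. Integrating and using the Cauchy-Schwarz inequality, we get $\lambda^2\leq CK\lambda(\lambda-s)$. The lemma follows since $\lambda\geq1/2$.
\end{proof}

\begin{prop}\label{step}
There are $\e_0,C>0$ with the following property. Let $\bchi$ be a tuple with $\Ric(\chi_i)>\chi_i$, and with $\rho_p(\bchi)=0$ for some $p\neq i$. Suppose that $\omega=\chi_i+\dd u$ solves $\Ric(\omega)=\omega+\sum_{j\neq i}\chi_j$. Let $\bchi'$ be obtained from $\bchi$ by replacing $\chi_i$ with $\omega$, and put
\[
a=\osc u,\qquad\varrho=\osc\rho_i(\bchi),\qquad\e=\bD(\bchi)-\bD(\bchi').
\]
\begin{enumerate}
\item If $\e\leq\e_0$, then $a\leq C\e^{1/(n+2)}$, and $a\leq C(\tau\varrho+\tau^{-n/2}\e^{1/2})$ for all $0<\tau\leq1/2$.
\item If $\varrho\leq\e_0$, then $a\leq C\varrho$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the path \eqref{aubin} with $\chi=\chi_i$ and $\alpha=\sum_{j\neq i}\chi_j$. Here $\nu=\mu_{\chi_p}=e^{\rho_i(\bchi)}\mu_{\chi_i}$. By Lemma \ref{path} the path exists on $[0,1]$, we may take $u_1=u$, and
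\begin{equation}\label{drop}
\e=E_{\chi_i}(u)+\log\int_Xe^{-u}d\nu=\int_0^1(I_{\chi_i}-J_{\chi_i})(u_s)\,ds\geq0.
\end{equation}

(1) We may assume that $0<\e\leq1$. We first estimate $a'=\osc u_{1/2}$. The integrand in \eqref{drop} is nondecreasing, so $I_{\chi_i}(u_{1/2})\leq2(n+1)\e$. Also $\log(\omega_{1/2}^n/\chi_i^n)=\rho_i(\bchi)-u_{1/2}/2+\text{const}$. By Lemma \ref{interp},
\[
a'\leq2\tau\min\{n,\varrho+a'/2\}+C\tau^{-n/2}\e^{1/2},\qquad0<\tau\leq1.
\]
Taking $\tau=\e^{1/(n+2)}$ gives the first asserted bound for $a'$. For $\tau\leq1/2$, absorbing the term $\tau a'$ gives the second. It remains to show that $a\leq Ca'$ when $a'$ is small.

Suppose that $s\in[1/2,1]$ and $\osc u_s\leq1$. By \eqref{aubin}, $\mu_{\omega_s}\leq e\,\mu_{\chi_p}$ and $\Ric(\omega_s)\geq s\omega_s+\chi_p$. Lemma \ref{gap} gives $\lambda_1(\omega_s)\geq s+c$. Let $v$ be $\dot u_s$ minus its $\mu_{\omega_s}$-mean. By \eqref{udot},
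\[
\|v\|_{L^2}\leq c^{-1}\osc u_s,\qquad|\Delta_{\omega_s}v|\leq\|v\|_{C^0}+\osc u_s.
\]
Applying \eqref{heat} to $\pm v$ with $\tau=1/2$, we obtain $\osc\dot u_s\leq C_1\osc u_s$. Choose $\e_0$ so small that $a'<e^{-C_1}$. Gronwall's inequality then shows that $\osc u_s\leq e^{C_1}a'<1$ on all of $[1/2,1]$. In particular $a\leq e^{C_1}a'$.

(2) Put $F=e^{-u}/\int e^{-u}d\mu_{\chi_i}$ and $\rho=\rho_i(\bchi)$. By \eqref{drop} and \eqref{MT},
\[
\e\leq\log\int_XFe^{\rho}\,d\mu_{\chi_i}=\log\Big(1+\int_X(F-1)(e^{\rho}-1)\,d\mu_{\chi_i}\Big).
\]
The middle term shows that $\e\leq\varrho\leq\e_0$. So (1) applies, and in particular $a\leq C$. The last term then gives $\e\leq(e^a-1)(e^\varrho-1)\leq Ca\varrho$. By (1) with $\tau=1/2$ we have $a\leq C(\varrho+\sqrt{a\varrho})$, and therefore $a\leq C\varrho$.
\end{proof}

Now let $\bomega_\ell=(\theta_i+\dd\phi_{\ell,i})$ be an orbit of the iteration, and put
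\[
r_\ell=r(\bomega_\ell),\qquad a_\ell=\sum_i\osc(\phi_{\ell+1,i}-\phi_{\ell,i}),\qquad\e_\ell=\bD(\bomega_\ell)-\bD(\bomega_{\ell+1}).
\]
Formula \eqref{drop} holds for every tuple $\bchi$. So $\e_\ell\geq0$, as was shown in \cite{Tak}.

\begin{prop}\label{sweep}
There are $\e_*,C>0$ such that for all $\ell\geq1$:
\begin{enumerate}
\item $r_{\ell+1}\leq a_\ell$;
\item if $\e_\ell\leq\e_*$, then $a_\ell\leq C\e_\ell^{1/(n+2)}$ and $a_\ell\leq r_\ell/2+C\e_\ell^{1/2}$;
\item if $r_\ell\leq\e_*$, then $a_\ell\leq Cr_\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $v_j=\phi_{\ell+1,j}-\phi_{\ell,j}$ and $\bchi^i=(\omega_{\ell+1,1},\dots,\omega_{\ell+1,i-1},\omega_{\ell,i},\dots,\omega_{\ell,k})$. Up to additive constants,
\[
\rho_i(\bomega_{\ell+1})=-\sum_{j>i}v_j,\qquad\rho_i(\bchi^i)=\rho_i(\bomega_\ell)-\sum_{j<i}v_j.
\]
The first identity gives (1). Since $\ell\geq1$, Proposition \ref{step} applies to $\bchi^i$, with $p=i-1$ for $i>1$ and $p=k$ for $i=1$. In that application $\e\leq\e_\ell$ and $\varrho\leq r_\ell+\sum_{j<i}\osc v_j$.

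Summing Proposition \ref{step} (1) over $i$ gives the first bound in (2), and also
\[
a_\ell\leq kC\tau(r_\ell+a_\ell)+kC\tau^{-n/2}\e_\ell^{1/2}.
\]
Taking $kC\tau\leq1/3$ gives the second. Statement (3) follows from Proposition \ref{step} (2) by induction on $i$, once $\e_*$ is small enough.
\end{proof}

\begin{prop}\label{minimize}
Along every orbit, $\bD(\bomega_\ell)$ decreases to $\inf\bD\in[-\infty,\infty)$. If the limit is finite, then $\sum_\ell(r_\ell^2+a_\ell^2)<\infty$.
\end{prop}
\begin{proof}
We may assume that $\lim\bD(\bomega_\ell)$ is finite, so that $\sum\e_\ell<\infty$. For large $\ell$, Proposition \ref{sweep} gives
\[
r_{\ell+1}^2\leq a_\ell^2\leq r_\ell^2/2+C\e_\ell.
\]
Summing over $\ell$ proves square summability. It follows that $\liminf\sqrt\ell\,r_\ell=0$, and that $\sum_i\osc\phi_{\ell,i}\leq C+\sum_{j<\ell}a_j=O(\sqrt\ell)$. Fix any tuple $\bomega'$. Apply Lemma \ref{slope} with $\bomega=\bomega_\ell$, along a subsequence on which $\sqrt\ell\,r_\ell\to0$. This gives $\bD(\bomega')\geq\lim\bD(\bomega_\ell)$.
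\end{proof}

\begin{proof}[Proof of Theorem \ref{ding}]
Assume (1). The iteration is defined by Lemma \ref{defined}. For $\ell\geq1$ the tuples $\bomega_\ell$ satisfy the hypotheses of Proposition \ref{lower}, so $\bD(\bomega_\ell)$ is bounded. Proposition \ref{minimize} then gives (2) and (3). Conversely, (2) implies (1) since $\bJ\geq0$, and (3) implies (1) by Lemma \ref{slope}.
\end{proof}

We also need the higher order estimates of \cite[Lemma 3.4]{Tak}, in a form that involves only finitely many iterates.

\begin{lem}\label{higher}
For each $m$ there is $p$ with the following property. If $\ell\geq p$ and an orbit satisfies $\osc\phi_{j,i}\leq K$ for all $i$ and $\ell-p\leq j\leq\ell$, then
\[
\omega_{\ell,i}\geq C^{-1}\theta_i,\qquad\|\omega_{\ell,i}\|_{C^m}\leq C,
\]
where $C=C(m,K,\btheta)$.
\end{lem}
\begin{proof}
Normalize $\sup\phi_{j,i}=0$. The equation for $\omega_{j+1,i}$ is
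\[
\mu_{\omega_{j+1,i}}=\frac{e^{-\Phi}\nu_0}{\int_Xe^{-\Phi}d\nu_0},\qquad\Phi=\sum_{h\leq i}\phi_{j+1,h}+\sum_{h>i}\phi_{j,h}.
\]
The function $\Phi$ is $\theta$-PSH. The Laplacian estimate in the proof of \cite[Lemma 3.4]{Tak} uses only this fact and the bounds on $|\Phi|$ and $|\phi_{j+1,i}|$. It gives $C^{-1}\theta_i\leq\omega_{j+1,i}\leq C\theta_i$.

So from index $\ell-p+1$ on, the potentials are bounded in $C^{1,1/2}$. From index $\ell-p+2$ on, the right sides are bounded in $C^{1,1/2}$, and the Evans-Krylov estimate in the form of \cite{Wan} bounds the potentials in $C^{2,\beta}$ for some $\beta>0$. By the Schauder estimates, each further iteration gains at least one derivative.
\end{proof}

\subsection{For decompositions with a CKE metric}
Let $\bomega^*$ be a CKE metric, with normalized volume form $\mu$. Fix $m\geq2$, and let $\cB$ be the Banach space of $k$-tuples of $C^{m,1/2}$ functions of $\mu$-mean zero. We identify a small $u\in\cB$ with $(\omega_i^*+\dd u_i)$.

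Since $\Ric(\omega_i^*)>\omega_i^*$, each $A_i-1$ is positive and invertible. By the implicit function theorem, $\cI$ extends to a smooth map from a neighbourhood of $0\in\cB$ to $\cB$. Linearizing \eqref{CRI} shows that its derivative at $0$ is the operator $T$ of \eqref{GS}. This operator gains two derivatives. So it is compact, and its generalized eigenvectors for nonzero eigenvalues are smooth.

Let $\cN\subset\cB$ be the tangent space at $\bomega^*$ to its $G$-orbit. The next proof combines the classical energy identity for the Gauss-Seidel method with a Matsushima type computation; for the latter compare \cite{FZ}.

\begin{lem}\label{linear}
There is a closed $T$-invariant subspace $W$ with $\cB=\cN\oplus W$. The operator $T$ is the identity on $\cN$, and has spectral radius $q<1$ on $W$.
\end{lem}
\begin{proof}
For smooth $u\in\cB$ put $f=\sum_iu_i$ and
\[
Q(u)=\sum_i\langle A_iu_i,u_i\rangle-\langle f,f\rangle,
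\]
with inner products in $L^2(\mu)$. Let $\hat\omega=\sum_i\omega_i^*$, which is the Ricci form of $\mu$. Let $V$ be the $(1,0)$-gradient of $f$ with respect to $\hat\omega$, and $V_i$ that of $u_i$ with respect to $\omega_i^*$. Expanding the squares gives
\[
Q(u)=\sum_i\int_X|V_i-V|^2_{\omega_i^*}\,d\mu+\int_X\big(|\nabla f|^2_{\hat\omega}-f^2\big)\,d\mu.
\]
By Futaki's weighted Poincar\'e inequality \cite[Theorem 2.4.3]{Fut}, the last integral is nonnegative, and it vanishes only if $V$ is holomorphic. So $Q\geq0$. If $Q(u)=0$, then all $V_i$ equal the holomorphic vector field $V$. In that case $\dd u_i$ is the Lie derivative of $\omega_i^*$ along $\operatorname{Re}V$, so $u\in\cN$.

The orbit consists of fixed points of $\cI$, so $T$ is the identity on $\cN$. Conversely, $Tu=u$ means that $A_iu_i=f$ for all $i$, which gives $Q(u)=0$. Hence $\ker(T-1)=\cN=\ker Q$.

Extend $Q$ to a Hermitian form, and let $v=Tu$. The $i$-th equation in \eqref{GS} says that $(v_1,\dots,v_i,u_{i+1},\dots,u_k)$ is $Q$-orthogonal to the $i$-th factor of $\cB$. Applying Pythagoras' theorem $k$ times, we get
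\begin{equation}\label{pyth}
Q(u)-Q(Tu)=\sum_i\big\langle(A_i-1)(u_i-v_i),u_i-v_i\big\rangle.
\end{equation}
The right side is positive unless $Tu=u$. If $Tu=zu$ with $u\neq0$ and $z\neq1$, it follows that $(1-|z|^2)Q(u)>0$, and so $|z|<1$. If $Tu-u\in\cN$, then $Q(Tu)=Q(u)$, and \eqref{pyth} forces $Tu=u$. Thus the generalized eigenspace of $1$ is $\cN$. The Riesz-Schauder theory of compact operators completes the proof.
\end{proof}

\begin{lem}\label{local}
Let $q<\sigma<1$. Every orbit starting sufficiently near $0\in\cB$ converges in $\cB$ to a point of the $G$-orbit of $\bomega^*$, with error $O(\sigma^\ell)$. If $0<\sigma'<q$, then among these orbits there is a smooth one whose error is at least $c\sigma_1^\ell$, for some $c>0$ and $\sigma_1>\sigma'$.
\end{lem}
\begin{proof}
The exponential map of $G$ provides a smooth map $\iota$ from a neighbourhood of $0\in\cN$ into the orbit, with $\iota(0)=0$ and with $d\iota_0$ the inclusion. By the inverse function theorem, $(h,y)\mapsto\iota(h)+y$ is a chart on $\cB$ near $0$, where $h\in\cN$ and $y\in W$. In this chart $\cI(h,0)=(h,0)$, and the derivative of $\cI$ at the origin is $\mathrm{id}\oplus T|_W$. Hence $(h',y')=\cI(h,y)$ satisfies
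\begin{equation}\label{normal}
\|h'-h\|+\|y'-Ty\|\leq C(\|h\|+\|y\|)\|y\|.
\end{equation}
Choose an equivalent norm on $W$ with $\|T|_W\|<\sigma$. On any small enough neighbourhood $U$ of the origin, \eqref{normal} gives $\|y'\|\leq\sigma\|y\|$ and $\|h'-h\|\leq\|y\|$. As long as an orbit stays in $U$, it therefore satisfies
\[
\|y_\ell\|\leq\sigma^\ell\|y_0\|,\qquad\|h_\ell-h_0\|\leq\frac{\|y_0\|}{1-\sigma}.
\]
So an orbit starting close enough to $0$ never leaves $U$. It converges to some $(h_\infty,0)$ with error $O(\sigma^\ell)$.

For the second statement, choose $\sigma'<\sigma_1<\sigma_2<q$ such that no eigenvalue of $T$ has modulus in $[\sigma_1,\sigma_2]$. This gives an invariant splitting $W=W_+\oplus W_-$, where $W_+$ is nonzero, finite-dimensional and consists of smooth functions. For suitable equivalent norms,
\[
\|Ty_+\|\geq\sigma_2\|y_+\|,\qquad\|Ty_-\|\leq\sigma_1\|y_-\|.
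\]
By \eqref{normal}, if $U$ is small, then the condition $\|y_-\|\leq\|y_+\|$ is preserved in $U$ and implies $\|y_+'\|\geq\sigma_1\|y_+\|$. The orbit of $(0,y_0)$, for small nonzero $y_0\in W_+$, has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{slope}, applied at a CKE metric, shows that $\bD$ is bounded from below. So the iteration is defined by Lemma \ref{defined}, and $r_\ell,a_\ell\to0$ by Proposition \ref{minimize}.

By \eqref{coercive} there are $g_\ell\in G$ with $\bJ(g_\ell^*\bomega_\ell)\leq C$. For $\ell\geq1$ we have $\Ric(g_\ell^*\omega_{\ell,i})>g_\ell^*\omega_{\ell,i}$, so \eqref{green} bounds the oscillation of the potentials of $g_\ell^*\bomega_\ell$. For fixed $\ell$, the sequence $(g_\ell^*\bomega_j)_j$ is again an orbit, and it has the same step lengths $a_j$. Hence, for each fixed $p$, the potentials of $g_\ell^*\bomega_j$ with $\ell-p\leq j\leq\ell$ have oscillation bounded independently of $\ell$. By Lemma \ref{higher}, a subsequence of $g_\ell^*\bomega_\ell$ converges smoothly to a tuple $\bomega^*$. It is CKE, since $r(g_\ell^*\bomega_\ell)=r_\ell\to0$.

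Fix $m\geq2$ and $q<\sigma<1$. Choose one index $\ell_0$ such that $g_{\ell_0}^*\bomega_{\ell_0}$ lies in the neighbourhood of $\bomega^*$ given by Lemma \ref{local}. Then
\[
g_{\ell_0}^*\bomega_{\ell_0+j}=\cI^j(g_{\ell_0}^*\bomega_{\ell_0})
\]
converges in $\cB$ to a CKE metric as $j\to\infty$, with error $O(\sigma^j)$. The automorphism $g_{\ell_0}$ is fixed, so the same holds for $\bomega_\ell$ itself. As $m$ and $\sigma$ are arbitrary, this proves the convergence and the upper bound.

Finally let $0<\sigma'<q$, and take the orbit from the second part of Lemma \ref{local}. It is bounded in every $C^m$, by what we have just proved. If $\|\bomega_\ell-\bomega_\infty\|_{C^0}$ were $O(\sigma'^\ell)$, then by interpolation its error in $\cB$ would be $O(\sigma''^\ell)$ for every $\sigma''>\sigma'$. This contradicts the lower bound $c\sigma_1^\ell$.
\end{proof}

\subsection{For decompositions without a CKE metric}
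\begin{proof}[Proof of Theorem \ref{rest}]
(1) Lemma \ref{defined}, Theorem \ref{ding} and Proposition \ref{minimize} give everything except $\sum r_\ell=\infty$. Suppose that $\sum r_\ell<\infty$. Then $\sum a_\ell<\infty$ by Proposition \ref{sweep} (3), so $\osc\phi_{\ell,i}$ is bounded. By Lemma \ref{higher}, a subsequence of $\bomega_\ell$ converges smoothly to a tuple with $r=0$. This tuple is a CKE metric, contrary to the assumption.

(2) By Lemma \ref{slope}, $c_0=\inf_{\bomega}r(\bomega)$ is positive. Let $\ell\geq1$. By Proposition \ref{sweep}, either $\e_\ell>\e_*$, or
\[
c_0\leq r_{\ell+1}\leq a_\ell\leq C\e_\ell^{1/(n+2)}.
\]
In both cases $\e_\ell$ is bounded from below by a positive constant independent of the orbit.
\end{proof}

\begin{rem}
All three cases occur. Take $\Omega_i=2\pi t_ic_1(X)$ with $t_i>0$ and $\sum_it_i=1$. By Calabi's uniqueness theorem, the CKE metrics are the tuples $(t_i\omega_{KE})$ with $\omega_{KE}$ K\"ahler-Einstein. By the concavity of $E$, $\bD(\bomega)$ is at least the usual Ding functional of $\sum_i\omega_i$, with equality for tuples $(t_i\omega)$. So by \cite{Li} the decomposition is semistable exactly when $X$ is K-semistable. By \cite{Sze} the iteration is defined whenever every $t_i$ is less than the greatest Ricci lower bound of $X$.

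If $k=2$ and $\omega_{KE}$ exists, let $\lambda$ be the smallest eigenvalue of $-\Delta_{\omega_{KE}}$ greater than $1$. Then \eqref{GS} gives
\[
q=\frac{t_1t_2}{(\lambda-t_1)(\lambda-t_2)}.
\]
For example, on $\mathbb P^1$ with $t_1=t_2=1/2$ we have $\lambda=3$ and $q=1/25$.
\end{rem}

\begin{thebibliography}{Zh23}
\bibitem[AN]{AN} T. Aoi and S. Nakamura, \emph{Coupled free energy and a diagonal approach to coupled K\"ahler-Einstein metrics}, arXiv:2611.06968.
\bibitem[BM]{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. \textbf{10} (1987), 11--40.
\bibitem[Ber]{Ber} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. \textbf{200} (2015), 149--200.
\bibitem[BK]{BK} Z. B\l ocki and S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.
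\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019), 2905--2944.
\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.
\bibitem[DR]{DR} T. Darvas and Y. A. Rubinstein, \emph{Convergence of the K\"ahler-Ricci iteration}, Anal. PDE \textbf{12} (2019), 721--735.
\bibitem[FGS]{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. \textbf{765} (2020), 69--99.
\bibitem[FH]{FH} K. Fujita and Y. Hashimoto, \emph{On the coupled Ding stability and the Yau-Tian-Donaldson correspondence for Fano manifolds}, arXiv:2412.04028.
\bibitem[Fut]{Fut} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.
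\bibitem[FZ]{FZ} A. Futaki and Y. Zhang, \emph{Coupled Sasaki-Ricci solitons}, arXiv:1812.03784.
\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem[HN]{HN} J. Hultgren and D. Witt Nystr\"om, \emph{Coupled K\"ahler-Einstein metrics}, Int. Math. Res. Not. (2019), arXiv:1608.07209.
\bibitem[Kol]{Kol} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.
\bibitem[Li]{Li} C. Li, \emph{Yau-Tian-Donaldson correspondence for K-semistable Fano manifolds}, J. Reine Angew. Math. \textbf{733} (2017), 55--85.
\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.
\bibitem[LS]{LS} G. Liu and G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, Geom. Funct. Anal. \textbf{32} (2022), arXiv:1804.08567.
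\bibitem[Pau]{Pau} S. T. Paul, \emph{Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. \textbf{175} (2012), 255--296.
\bibitem[Rub]{Rub} Y. A. Rubinstein, \emph{Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics}, Adv. Math. \textbf{218} (2008), 1526--1565.
\bibitem[Sey]{Sey} R. Seyyedali, \emph{Numerical algorithm for finding balanced metrics on polarized manifolds}, arXiv:2611.34342.
\bibitem[Sze]{Sze} G. Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci curvature of Fano manifolds}, Compos. Math. \textbf{147} (2011), 319--331.
\bibitem[Tak]{Tak} R. Takahashi, \emph{Ricci iteration for coupled K\"ahler-Einstein metrics}, arXiv:1901.09754.
\bibitem[Wan]{Wan} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012), 939--946.
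\bibitem[Zh19]{Zh19} K. Zhang, \emph{Some refinements of the partial $C^0$ estimate}, arXiv:1911.11328.
\bibitem[Zh21]{Zh21} K. Zhang, \emph{A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, arXiv:2102.02438.
\bibitem[Zh23]{Zh23} K. Zhang, \emph{The Ricci iteration towards cscK metrics}, arXiv:2311.15524.
\end{thebibliography}

\end{document}
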